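# The Schiffer isomorphism theorem for arbitrary domains, and its sharp $L^p$ range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schippers, Shirazi and Staubach proved that the Schiffer operator is an isomorphism of $L^2$ Bergman spaces when finitely many quasidisks are removed from a compact Riemann surface. We characterize all domains for which this conclusion holds, in every $L^p$ with $1<p<\infty$, with no assumption on the boundary or the connectivity. For $p=2$ they are exactly the quasiextremal distance domains. This gives the converse of their theorem in every genus. For their configurations, the theorem holds in $L^p$ for all quasidisks exactly when $b/(b-1)\le p\le b$, where $b$ is the Brennan exponent.

## 1. Introduction

Let $R$ be a compact Riemann surface with a fixed smooth conformal metric. Let $\Sigma\subset R$ be a domain, and assume that $\mathcal O=R\setminus\overline\Sigma$ is nonempty. Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

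Write $A(R)$ for the holomorphic one-forms on $R$. For an open set $D$, write $A^p(D)$ for the holomorphic one-forms in $L^p(D)$, and $A^p_e(D)$ for the exact ones. Let $\mathcal L^p$ be the space of $L^p$ forms of type $(0,1)$ on $\mathcal O$, extended by zero to $R$. It contains the space $\overline{A^p(\mathcal O)}$ of antiholomorphic forms. Put

$$Y^p=\Big\{\mu\in\mathcal L^p:\iint_{\mathcal O}\beta\wedge\mu=0\ \text{ for all }\beta\in A(R)\Big\},\qquad V^p=Y^p\cap\overline{A^p(\mathcal O)}.$$

Let $g(w;z,q)$ be Green's function of $R$, with singularities $-\log|w-z|$ and $\log|w-q|$. The Schiffer operator is

$$T\mu(z)=\frac1{\pi i}\iint_{\mathcal O}\partial_z\partial_w g(w;z,q)\wedge_w\mu(w),\qquad z\in\Sigma .$$

It does not depend on $q$. By Lemma 1 below, it restricts to a bounded operator

$$T_p:V^p\longrightarrow A^p_e(\Sigma).$$

### Previous results

- Napalkov and Yulmukhametov [NY] treated one Jordan curve in the sphere. There $T_2$ is an isomorphism if and only if the curve is a quasicircle.
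- Schippers and Staubach [SS1] proved that $T_2$ is an isomorphism for one separating quasicircle in any genus.
- Schippers, Shirazi and Staubach [SSS, Theorem 1.1] proved this when $\mathcal O$ is a finite union of quasidisks with disjoint closures. This is the theorem we improve.
- Schippers and Staubach [SS2] later treated finite separating systems of quasicircles with more general pieces. They described kernels and images and proved index theorems.

These are the most general results I know. All concern $p=2$ and finitely many boundary curves. Only the first shows that quasicircles are necessary.

### New results

Let $L^{1,p}(\Sigma)=\{u\in W^{1,p}_{\rm loc}(\Sigma):du\in L^p(\Sigma)\}$. Call $\Sigma$ a *$p$-extension domain* if each such $u$ is the restriction of a function in $W^{1,p}(R)$.

Let $P:\mathcal L^2\to\overline{A^2(\mathcal O)}$ be the orthogonal projection. Up to complex conjugation it is the Bergman projection of $\mathcal O$. Call it *$L^p$-bounded* if $\|P\mu\|_p\le C\|\mu\|_p$ on $\mathcal L^2\cap\mathcal L^p$.

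**Theorem A.** *The operator $T_p$ is an isomorphism if and only if $\Sigma$ is a $p$-extension domain and $P$ is $L^p$-bounded.*

For disjoint continua $F_0,F_1$ in a domain $D$, let $\operatorname{mod}_p(F_0,F_1;D)$ be the $p$-modulus of the curves joining them in $D$. This is the infimum of $\int_D\rho^p$ over Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all such rectifiable curves $\gamma$. Consider the condition

$$\operatorname{mod}_p(F_0,F_1;R)\le C\operatorname{mod}_p(F_0,F_1;\Sigma)\quad\text{for all disjoint continua }F_0,F_1\subset\Sigma. \tag{Q$_p$}$$

Domains satisfying $(\mathrm Q_2)$ are the *quasiextremal distance domains* of Gehring and Martio [GM].

**Theorem B.** *The following are equivalent.*

1. *$T_2$ is an isomorphism.*
2. *$T_2$ is surjective.*
3. *$\Sigma$ is a $2$-extension domain.*
4. *$\Sigma$ is a quasiextremal distance domain.*

*If $\partial\Sigma$ consists of finitely many disjoint Jordan curves, each with $\Sigma$ on one side and $\mathcal O$ on the other, these conditions hold if and only if every curve is a quasicircle.*

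*Suppose conditions 1–4 hold, and let $\Lambda$ be the least constant such that every $u\in L^{1,2}(\Sigma)$ has an extension $U$ with $\|dU\|_2\le\Lambda\|du\|_2$. Then $\|T_2^{-1}\|\le\Lambda/\sqrt2$. If $R$ is the sphere, then*

$$\|T_2^{-1}\|=\frac{\Lambda^2}{2\sqrt{\Lambda^2-1}}.$$

Define the Brennan exponent by

$$b=\sup\Big\{s\ge2:\int_{\mathbb D}|f'|^{2-s}<\infty\text{ for every bounded univalent }f\text{ on }\mathbb D\Big\}.$$

**Theorem C.** *Fix $R$ and $n\ge1$. The operator $T_p$ is an isomorphism for every union $\mathcal O$ of $n$ quasidisks with disjoint closures if and only if*

$$\frac b{b-1}\le p\le b .$$

The map $(1-z)^2$ shows that $b\le4$, and Hedenmalm and Shimorin [HS] proved $b\ge3.752$. So the range contains $[15/11,15/4]$. A proof of Brennan's conjecture, which gives $b=4$, was announced in September 2026 [O]; see also [BIPS]. With that result the range is exactly $[4/3,4]$. Our proofs do not use these two preprints.

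### Borrowed ideas

The measure density argument in Lemma 3 follows [GM]; compare [HKT]. Proposition 4 combines a chaining argument of Heinonen and Koskela [HK] with the use of the Keith–Zhong theorem for extension, as in García-Bravo, Ikonen and Zhu [GIZ]. I prove it on surfaces for completeness and do not claim it as new.

The link between Bergman projections and Brennan's problem is due to Hedenmalm [H]. Section 6 uses holomorphic motions in the manner of Astala [A] and Prause [P], and a version of the snowflake constructions of [CJ, BS]. Standard facts on quasiconformal maps are in [AIM].

We write $|E|$ for area, $B(x,r)$ for metric balls, and $\langle h\rangle_E$ for averages.

## 2. The Schiffer operator and the $\bar\partial$-equation

We use the following standard consequence of Serre duality and the Calderón–Zygmund inequality.

**(D)** An $L^p$ form $\mu$ of type $(0,1)$ on $R$ equals $\bar\partial u$ for some $u\in W^{1,p}(R)$ if and only if $\iint_R\beta\wedge\mu=0$ for all $\beta\in A(R)$. The solution is unique up to a constant, and $\|du\|_p\le C\|\mu\|_p$.

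**Lemma 1.** *If $\mu\in Y^p$ and $\bar\partial u=\mu$ on $R$, then $T\mu=-du|_\Sigma$. In particular, $T:Y^p\to A^p_e(\Sigma)$ is bounded.*

*Proof.* The function $u$ is holomorphic on $\Sigma$. Take distinct $z,q\in\Sigma$. The form $\theta=\partial_wg(w;z,q)$ is meromorphic, with residue $-1/2$ at $z$ and $1/2$ at $q$. Away from these points, $\theta\wedge\mu=-d(u\theta)$. Stokes' theorem outside two small discs gives

$$\frac1{\pi i}\iint_{\mathcal O}\theta\wedge\mu=u(q)-u(z).$$

Differentiate in $z$. Boundedness follows from (D). ∎

Let $H\subset\mathcal L^p$ consist of the restrictions to $\mathcal O$ of antiholomorphic forms on $R$. The pairing $\iint_{\mathcal O}\beta\wedge\mu$ between $A(R)$ and $H$ is nondegenerate, since $i\iint_{\mathcal O}\beta\wedge\bar\beta>0$ for $\beta\ne0$. Hence

$$\mathcal L^p=Y^p\oplus H,\qquad \overline{A^p(\mathcal O)}=V^p\oplus H. \tag{2.1}$$

## 3. Extension domains

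We use the equality of modulus and capacity [KS]. For disjoint continua $F_0,F_1$ in a domain $D\subseteq R$,

$$\operatorname{mod}_p(F_0,F_1;D)=\inf\Big\{\int_D|du|^p:\ u\in L^{1,p}(D)\text{ real},\ u=j\text{ near }F_j\ (j=0,1)\Big\}. \tag{3.1}$$

**Lemma 2.** *Let $0<r\le2\operatorname{diam}R$, and let $F_0,F_1\subset B(x,r)$ be disjoint continua of diameter at least $r/24$. Then $\operatorname{mod}_p(F_0,F_1;R)\ge cr^{2-p}$, where $c=c(R,p)>0$.*

*Proof.* Let $u$ be admissible in (3.1). Using a finite bi-Lipschitz atlas, take a coordinate square $Q_j$ of side $c_1r$ centred at a point of $F_j$. For small $c_1=c_1(R)$, it lies in $B(x,2r)$ and does not contain $F_j$.

A subcontinuum of $F_j$ then joins the centre to $\partial Q_j$ within the square. So either the horizontal or the vertical segments of $Q_j$ that meet $F_j$ fill a set $S_j$ with $|S_j|\ge cr^2$. Integrating along these segments gives

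$$\int_{S_j}|u-j|\le Cr\int_{Q_j}|du|.$$

With the Poincaré inequality on $B(x,2r)$, this yields

$$|j-\langle u\rangle_{B(x,2r)}|\le Cr^{-1}\int_{B(x,2r)}|du|\qquad(j=0,1).$$

Thus $\int_{B(x,2r)}|du|\ge cr$. Hölder's inequality finishes the proof. ∎

We use the following continua twice. Let $x\in\overline\Sigma$ and $0<r\le\operatorname{diam}\Sigma$. Some path in $\Sigma$ starts in $B(x,r/12)$ and ends at distance greater than $r/3$ from $x$. It has subpaths

$$E_0\subset\{\tfrac r{12}\le\operatorname{dist}(x,\cdot)\le\tfrac r6\},\qquad E_1\subset\{\tfrac r4\le\operatorname{dist}(x,\cdot)\le\tfrac r3\} \tag{3.2}$$

that cross these rings. Each has diameter at least $r/12$.

Write $W^{1,s}_0(\mathcal O)$ for the closure of $C_c^\infty(\mathcal O)$ in $W^{1,s}(R)$.

**Lemma 3.** *A $p$-extension domain satisfies $(\mathrm Q_p)$. If $\Sigma$ satisfies $(\mathrm Q_p)$, then*

$$|\Sigma\cap B(x,r)|\ge cr^2\qquad(x\in\overline\Sigma,\ 0<r\le\operatorname{diam}R). \tag{3.3}$$

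*In that case $|\partial\Sigma|=0$, and for every $1<s<\infty$,*

$$\{w\in W^{1,s}(R):w=0\text{ a.e. on }\Sigma\}=W_0^{1,s}(\mathcal O). \tag{3.4}$$

*Proof.* The exact $L^p$ forms on a domain form a Banach space. So on a $p$-extension domain the open mapping theorem provides extensions with $\|dU\|_p\le C\|du\|_p$. Since $\Sigma$ is connected, the additive constant can be adjusted so that $U=u$ on $\Sigma$. Extending the test functions in (3.1) gives $(\mathrm Q_p)$.

Now assume $(\mathrm Q_p)$. The function $(12/r)\chi_{B(x,r)}$ is admissible for the curves joining the continua (3.2). By Lemma 2,

$$cr^{2-p}\le\operatorname{mod}_p(E_0,E_1;\Sigma)\le(12/r)^p\,|\Sigma\cap B(x,r)|.$$

This proves (3.3) for $r\le\operatorname{diam}\Sigma$, and decreasing $c$ covers the remaining radii. By (3.3), $\partial\Sigma$ has no Lebesgue density points, so $|\partial\Sigma|=0$.

Let $w\in W^{1,s}(R)$ vanish on $\Sigma$, and put $\delta(x)=\operatorname{dist}(x,\Sigma)$. By (3.3) and the Poincaré inequality,

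$$\int_{B(x,3\varepsilon)}|w|^s\le C\varepsilon^s\int_{B(x,3\varepsilon)}|dw|^s\qquad(x\in\Sigma).$$

Sum over a maximal $\varepsilon$-separated subset of $\Sigma$. Since $dw=0$ a.e. on $\overline\Sigma$, we get

$$\int_{\{\delta<2\varepsilon\}}|w|^s\le C\varepsilon^s\int_{\{\delta<3\varepsilon\}}|dw|^s=o(\varepsilon^s).$$

Therefore the functions $\min\{1,(\delta/\varepsilon-1)_+\}\,w$ converge to $w$ in $W^{1,s}(R)$. They have compact support in $\mathcal O$, so $w\in W^{1,s}_0(\mathcal O)$. The other inclusion is clear. ∎

## 4. Proof of Theorem A

**Step 1. The map $T:Y^p\to A_e^p(\Sigma)$ is onto if and only if $\Sigma$ is a $p$-extension domain.**

Suppose $\Sigma$ is a $p$-extension domain and $df\in A_e^p(\Sigma)$. Extend $f$ to $U\in W^{1,p}(R)$. The form $\bar\partial U$ vanishes on $\Sigma$, and $|\partial\Sigma|=0$. So $\bar\partial U\in Y^p$ by (D), and $T(-\bar\partial U)=df$ by Lemma 1.

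Conversely, suppose $T$ is onto, and let $u\in L^{1,p}(\Sigma)$. By nondegeneracy of the pairing, there is $\omega\in H$ such that $\chi_\Sigma\bar\partial u+\omega$ annihilates $A(R)$. By (D), this form equals $\bar\partial v$ with $v\in W^{1,p}(R)$.

Then $u-v$ is holomorphic on $\Sigma$, and $d(u-v)\in A^p_e(\Sigma)$. By surjectivity and Lemma 1, $d(u-v)=dU|_\Sigma$ for some $U\in W^{1,p}(R)$. After adding a constant, $v+U$ extends $u$.

In particular, surjectivity of $T_p$ forces $\Sigma$ to be a $p$-extension domain. We assume this property for the rest of the proof.

**Step 2. Reduction to a splitting of $\mathcal L^p$.**

Put $N^s=\bar\partial W_0^{1,s}(\mathcal O)\subset Y^s$. By Lemma 1 and (3.4), the kernel of $T$ on $Y^p$ is $N^p$. By Step 1, $T_p$ is therefore bijective if and only if $Y^p=N^p\oplus V^p$. By (2.1), this is equivalent to

$$\mathcal L^p=N^p\oplus\overline{A^p(\mathcal O)}. \tag{4.1}$$

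**Step 3. The splitting (4.1) holds if and only if $P$ is $L^p$-bounded.**

Each $N^s$ is closed, because $\|w\|_{W^{1,s}}\le C\|\bar\partial w\|_s$ when $w$ vanishes on $\Sigma$. By Weyl's lemma, the annihilator of $N^s$ under the $L^2$ pairing is $\overline{A^{s'}(\mathcal O)}$. By reflexivity, the annihilator of $\overline{A^{s'}(\mathcal O)}$ is $N^s$.

Taking annihilators shows that (4.1) holds for $p$ if and only if it holds for $p'$. The same is true of the boundedness of the self-adjoint operator $P$. So it suffices to consider the exponent $s=\max(p,p')\ge2$. Note that $\mathcal L^s\subset\mathcal L^2$, and that $\mathcal L^2=N^2\oplus\overline{A^2(\mathcal O)}$ orthogonally.

If (4.1) holds for $s$, the associated projection onto $\overline{A^s(\mathcal O)}$ is bounded and coincides with $P$.

Conversely, suppose $P$ is $L^s$-bounded, and let $\mu\in\mathcal L^s$. Write $\mu-P\mu=\bar\partial w$ with $w\in W_0^{1,2}(\mathcal O)$. Since $\bar\partial w\in L^s$, (D) gives $w\in W^{1,s}(R)$. Then (3.4) gives $w\in W_0^{1,s}(\mathcal O)$. So $\mu\in N^s+\overline{A^s(\mathcal O)}$, and the sum is direct by orthogonality. ∎

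## 5. Proof of Theorem B

Conditions 1, 2 and 3 are equivalent by Theorem A and Step 1 of its proof. Condition 3 implies condition 4 by Lemma 3. We now prove the converse, for all $p\ge2$.

### 5.1. From extremal distance to extension

We use the theorem of Keith and Zhong [KZ]. Let $X$ be a complete metric space with a doubling measure, and let $p>1$. Suppose there are $C,\lambda\ge1$ such that

$$\big\langle|u-\langle u\rangle_B|\big\rangle_B\le Cr\,\big\langle(\operatorname{Lip}u)^p\big\rangle_{\lambda B}^{1/p}$$

for all balls $B$ of radius $r$ and all Lipschitz $u$. Here $\operatorname{Lip}u$ is the pointwise Lipschitz constant. Then the same inequality holds, with other constants, for some exponent $s\in(1,p)$.

**Proposition 4.** *If $p\ge2$ and $\Sigma$ satisfies $(\mathrm Q_p)$, then $\Sigma$ is a $p$-extension domain.*

*Proof.* It suffices to treat real functions. Put

$$M_th(x)=\sup_{0<r\le t}r^{-2}\int_{\Sigma\cap B(x,r)}|h|,\qquad Mh=\sup_tM_th.$$

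The operator $M$ is of weak type $(1,1)$ and is bounded on $L^a$ for $a>1$. In Steps 1 and 2, $u\in L^{1,p}(\Sigma)$ is smooth.

**Step 1. Joining continua.** We claim that there are $L,C$ with the following property. If $r\le2\operatorname{diam}R$, any two continua in $\Sigma\cap B(x,r)$ of diameter at least $r/24$ are joined by a curve $\gamma\subset\Sigma$ with

$$\int_\gamma|du|\,ds\le e(x,r):=Cr^{1-2/p}\|du\|_{L^p(\Sigma\cap B(x,Lr))}. \tag{5.1}$$

If the continua meet, use a constant curve. Otherwise the joining curves in $\Sigma$ have modulus at least $cr^{2-p}$, by Lemma 2 and $(\mathrm Q_p)$.

Those that leave $B(x,Lr)$ have modulus at most $Cr^{2-p}(\log L)^{1-p}$. To see this, use $\rho=1/(\operatorname{dist}(x,\cdot)\log L)$ on $B(x,Lr)\setminus B(x,r)$, and recall that $p\ge2$.

For large fixed $L$, the joining curves in $\Sigma\cap B(x,Lr)$ thus have modulus at least $cr^{2-p}/2$. If all of them satisfy $\int_\gamma|du|\,ds\ge a>0$, then $|du|/a$ is admissible for this family. This bounds $a$ and proves (5.1).

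**Step 2. A Poincaré inequality.** Let $x\in\Sigma$ and $r\le\operatorname{diam}\Sigma$. Apply Step 1 to the continua (3.2). Follow the resulting curve from $E_0$ until it first reaches distance $r/4$ from $x$. This gives a continuum $\gamma(x,r)\subset\Sigma\cap B(x,r)$ of diameter at least $r/12$, on which $u$ oscillates by at most $e(x,r)$.

Now take distinct $x,y\in\Sigma$ and let $r=\operatorname{dist}(x,y)$. By Step 1, join $\gamma(x,2^{-k}r)$ to $\gamma(x,2^{-k-1}r)$ for each $k\ge0$. Do the same at $y$. Also join $\gamma(x,r)$ to $\gamma(y,r)$, both of which lie in $B(x,2r)$. By continuity of $u$,

$$|u(x)-u(y)|\le e(x,2r)+2\sum_{k\ge0}\big(e(x,2^{-k}r)+e(y,2^{-k}r)\big).$$

Summing the geometric series gives

$$|u(x)-u(y)|\le Cr\Big[(M_{2Lr}|du|^p)(x)^{1/p}+(M_{2Lr}|du|^p)(y)^{1/p}\Big]. \tag{5.2}$$

By (3.3), area is a doubling measure on $\overline\Sigma$. Let $B$ be a ball of radius $r$ centred in $\overline\Sigma$, and put $\lambda=4L+1$. Average (5.2) over $x,y\in\Sigma\cap B$. Then apply Kolmogorov's inequality

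$$\langle(Mh)^{1/p}\rangle_E\le C(\|h\|_1/|E|)^{1/p}$$

with $h=|du|^p\chi_{\Sigma\cap\lambda B}$ and $E=\Sigma\cap B$. The result is

$$\big\langle|u-\langle u\rangle_{\Sigma\cap B}|\big\rangle_{\Sigma\cap B}\le Cr\,\langle|du|^p\rangle^{1/p}_{\Sigma\cap\lambda B}. \tag{5.3}$$

**Step 3. Extending Lipschitz functions.** By Meyers–Serrin approximation, (5.3) holds for Lipschitz $u$ on $\overline\Sigma$. This space is complete and $|\partial\Sigma|=0$. So the Keith–Zhong theorem gives (5.3), for Lipschitz $u$, with some exponent $s\in(1,p)$ in place of $p$.

For such $u$, put $U=u$ on $\overline\Sigma$. For $x\in\mathcal O$, let $\delta(x)=\operatorname{dist}(x,\Sigma)$ and set

$$U(x)=\frac{\int_\Sigma\psi(x,y)u(y)\,dy}{\int_\Sigma\psi(x,y)\,dy},\qquad\psi(x,y)=\big(2\delta(x)-\operatorname{dist}(x,y)\big)_+.$$

Let $x^*\in\overline\Sigma$ be a point nearest to $x$, and write $\delta=\delta(x)$. On $B(x^*,\delta/2)$ we have $\psi(x,\cdot)\ge\delta/2$, so the denominator is at least $c\delta^3$ by (3.3). Also $\psi\le2\delta$, and $\psi$ is $3$-Lipschitz in $x$. With $E=\Sigma\cap B(x^*,4\delta)$, the quotient rule and the improved form of (5.3) give

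$$|dU(x)|\le C\delta^{-3}\int_E|u-\langle u\rangle_E|\le C\,(M|du|^s)(x)^{1/s}\quad\text{a.e. on }\mathcal O. \tag{5.4}$$

In particular $dU$ is bounded on $\mathcal O$. Moreover, $|U(x)-u(x^*)|$ is at most $3\delta(x)$ times the Lipschitz constant of $u$. These two facts show that $U$ is Lipschitz on $R$. Since $M$ is bounded on $L^{p/s}$, (5.4) yields

$$\|dU\|_{L^p(R)}\le C\|du\|_{L^p(\Sigma)}. \tag{5.5}$$

**Step 4. Approximation.** Let $u\in L^{1,p}(\Sigma)$ be smooth. By (5.2), it is $Ct$-Lipschitz on $G_t=\{x\in\Sigma:M|du|^p\le t^p\}$. Let $u_t$ be a $Ct$-Lipschitz extension of $u|_{G_t}$ to $\overline\Sigma$. Then

$$\int_\Sigma|du-du_t|^p\le C\int_{\Sigma\setminus G_t}|du|^p+Ct^p|\Sigma\setminus G_t|.$$

The right side tends to zero as $t\to\infty$, because $a\,|\{Mh>a\}|\to0$ as $a\to\infty$ for every $h\in L^1$.

Together with Meyers–Serrin approximation, this shows that Lipschitz functions are dense in $L^{1,p}(\Sigma)$ for the seminorm $\|du\|_p$. By (5.5) and weak compactness in $W^{1,p}(R)/\mathbb C$, every $u\in L^{1,p}(\Sigma)$ extends. ∎

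### 5.2. Finitely many Jordan curves

We use two classical results.

- A Jordan domain in the sphere is a $2$-extension domain if and only if it is a quasidisk [VGL, J].
- A quasidisk is a $p$-extension domain for every $p$ [J].

Let $\Gamma_1,\dots,\Gamma_n$ be the boundary curves. Choose disjoint annular neighbourhoods $\mathcal N_j$ such that $\mathcal N_j\setminus\Gamma_j$ has the two components $\mathcal N_j\cap\Sigma$ and $\mathcal N_j\cap\mathcal O$. Identify $\mathcal N_j$ conformally with a plane domain. Let $G_j$ be the component of $\widehat{\mathbb C}\setminus\Gamma_j$ with $G_j\cap\mathcal N_j=\Sigma\cap\mathcal N_j$.

Take $\eta_j\in C_c^\infty(\mathcal N_j)$ equal to $1$ near $\Gamma_j$. The set $\Sigma\cap\operatorname{supp}d\eta_j$ is compact. So multiplication by $\eta_j$ maps $L^{1,p}(\Sigma)$ to $L^{1,p}(G_j)$, and $L^{1,p}(G_j)$ to $L^{1,p}(\Sigma)$.

An extension of $\eta_ju$ on one surface transfers to the other after multiplication by a cutoff in $C_c^\infty(\mathcal N_j)$ equal to $1$ on $\operatorname{supp}\eta_j$. The remainders, $(1-\sum\eta_j)u$ on $\Sigma$ and $(1-\eta_j)u$ on $G_j$, vanish near the boundary and extend by zero.

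Hence $\Sigma$ is a $p$-extension domain if and only if every $G_j$ is. This proves the quasicircle criterion. It also shows that $\Sigma$ is a $p$-extension domain for every $p$ when the curves are quasicircles.

### 5.3. The inverse and its norm

Let $df\in A_e^2(\Sigma)$, and let $U$ be the extension of $f$ with least Dirichlet integral. It is harmonic in $\mathcal O$, so $\bar\partial U\in V^2$ and

$$T_2^{-1}(df)=-\bar\partial U .$$

By Stokes' theorem, $\|\bar\partial U\|_2^2=\|\partial U\|_2^2=\frac12\|dU\|_2^2$ on $R$. Therefore $\|T_2^{-1}\|\le\Lambda/\sqrt2$.

Now let $R$ be the sphere. The map $\mathcal S:\bar\partial u\mapsto\partial u$ is unitary from $(0,1)$-forms onto $(1,0)$-forms. Put $\mathcal S_\Sigma=\chi_\Sigma\mathcal S\chi_\Sigma$.

On $\mathcal L^2=Y^2$ we have $T=-\chi_\Sigma\mathcal S\chi_{\mathcal O}$, with kernel $N^2=(V^2)^\perp$. Thus $TT^*=I-\mathcal S_\Sigma\mathcal S_\Sigma^*$ on the $(1,0)$-forms on $\Sigma$. Its least nonzero spectral value is

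$$\|T_2^{-1}\|^{-2}=1-\kappa^2,$$

where $\kappa$ is the largest spectral value of $(\mathcal S_\Sigma\mathcal S_\Sigma^*)^{1/2}$ below $1$.

Let $\Pi$ be the orthogonal projection onto exact $L^2$ forms on $R$. By the definition of $\Lambda$, the least nonzero spectral value of $\chi_\Sigma\Pi\chi_\Sigma$ is $\Lambda^{-2}$. Splitting forms on $\Sigma$ by type,

$$\chi_\Sigma\Pi\chi_\Sigma=\frac12\begin{pmatrix}I&\mathcal S_\Sigma\\ \mathcal S_\Sigma^*&I\end{pmatrix}.$$

The least nonzero spectral value of this matrix is $(1-\kappa)/2$. So $\kappa=1-2\Lambda^{-2}$, which gives the stated formula. Theorem B is proved. ∎

**Example.** Let $\mathcal O\subset\widehat{\mathbb C}$ be the union of the discs $D_j=\{|z-4^{-j}|<4^{-j-1}\}$ for $j\ge1$, and let $\Sigma=\widehat{\mathbb C}\setminus\overline{\mathcal O}$. The doubled discs $2D_j$ are disjoint. Extension from $2D_j\setminus\overline{D_j}$ into $D_j$ has a scale-invariant gradient bound, and the point $0$ is removable. The Bergman projections of the discs are uniformly $L^p$-bounded. So $T_p$ is an isomorphism for all $p$, although $\Sigma$ is infinitely connected.

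On the other hand, if $\mathcal O$ contains pairs of equal discs whose gap divided by their radius tends to zero, with $\Sigma$ filling the gaps, then (3.3) fails. In that case no $T_p$ is surjective.

## 6. Proof of Theorem C

By §5.2 and Theorem A, $T_p$ is an isomorphism if and only if the Bergman projection of each quasidisk is $L^p$-bounded. By duality we may assume $p>2$. The closure of each quasidisk lies in a coordinate disc. So it suffices to consider a bounded plane quasidisk $\Omega$, with Riemann map $f:\mathbb D\to\Omega$.

The map $h\mapsto(h\circ f)f'$ intertwines the Bergman projections of $\Omega$ and $\mathbb D$. It carries $L^p(\Omega)$ isometrically onto $L^p(\mathbb D,|f'|^{2-p})$.

The Békollé–Bonami theorem [BB] says that the Bergman projection of $\mathbb D$ is bounded on $L^p(\mathbb D,w)$ if and only if $\langle w\rangle_S\langle w^{-1/(p-1)}\rangle_S^{p-1}$ is bounded over Carleson boxes $S$. For our weight the condition is

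$$\sup_S\ \langle|f'|^{2-p}\rangle_S\,\langle|f'|^{2-p'}\rangle_S^{\,p-1}<\infty. \tag{6.1}$$

### 6.1. The range $2<p\le b$

Let $\mathbb H$ be the upper half-plane, and let $Q=(-1,1)\times(0,2)\subset\mathbb H$. For $0\le k<1$, let $\mathcal F_k$ be the class of quasiconformal homeomorphisms $F$ of $\mathbb C$ such that $F$ is conformal on $\mathbb H$ and

$$\|\mu_F\|_\infty\le k,\qquad F(i)=0,\qquad F'(i)=1.$$

Here $\mu_F$ is the Beltrami coefficient. We first pass from finiteness of integrals to a uniform bound.

**Lemma 5.** *If $2-b<t<0$ and $k<1$, then $\sup_{F\in\mathcal F_k}\int_Q|F'|^t<\infty$.*

*Proof.* Let $\Delta=\{|z|<4\}$, and let $\psi:\mathbb D\to\mathbb H\cap\Delta$ be conformal. By reflection, $|\psi'|$ is bounded above and below on $\psi^{-1}(Q)$. Applying the definition of $b$ to $F\circ\psi$ shows that $\int_Q|F'|^t<\infty$ for each $F\in\mathcal F_k$.

Suppose the supremum is infinite. Choose maps $a_j(z)=x_j+r_jz$, with $x_j\in\mathbb R$ and $r_j>0$, such that the discs $a_j(\Delta)$ are disjoint and lie in $\mathbb D$. By Koebe's distortion theorem, there are $c_j>0$ with $|F'(a_j(i))|^t\ge c_j$ for all $F\in\mathcal F_k$. Choose $F_j\in\mathcal F_k$ with

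$$c_jr_j^2\int_Q|F_j'|^t\ge1.$$

Let $F\in\mathcal F_k$ have Beltrami coefficient $\mu_{F_j}\circ a_j^{-1}$ on each $a_j(\Delta)$, and zero elsewhere. Then $F\circ a_j=h_j\circ F_j$ on $\Delta$, where $h_j$ is conformal on $F_j(\Delta)$.

By the quasiconformal Schwarz lemma, the hyperbolic diameter of $F_j(Q)$ in $F_j(\Delta)$ is bounded in terms of $k$. By Koebe's theorem, $|h_j'|$ therefore varies by at most a factor $C(k)$ on $F_j(Q)$. Consequently

$$|F'(a_j(z))|\le C(k)\,|F'(a_j(i))|\,|F_j'(z)|\qquad(z\in Q).$$

Hence $\int_{a_j(Q)}|F'|^t\ge C(k)^t$ for every $j$. The sets $a_j(Q)$ are disjoint subsets of $Q$. So $\int_Q|F'|^t=\infty$, a contradiction. ∎

The next lemma reaches the endpoint.

**Lemma 6.** *If $2-b\le t\le2$ and $0<k<1$, then $\sup_{F\in\mathcal F_k}\int_Q|F'|^t<\infty$.*

*Proof.* For $t=2$ the integral is $|F(Q)|$. This is at most $C(k)$, by quasisymmetry and Koebe's bound for $|F(3i/2)|$. By Hölder's inequality, it remains to treat $t=2-b\in[-2,0)$.

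Fix $F\in\mathcal F_k$. For $\lambda\in\mathbb D$, let $F^\lambda\in\mathcal F_{|\lambda|}$ have Beltrami coefficient $\lambda\mu_F/k$. Then $F^k=F$ and $F^0(z)=z-i$. Take the branch of $\log(F^\lambda)'$ on $\mathbb H$ that vanishes at $i$. By the Ahlfors–Bers theorem it is holomorphic in $\lambda$.

For $j\ge0$, put $Q_j=(-1,1)\times[2^{-j},2^{1-j})$. Every univalent $G$ on $\mathbb H$ satisfies $|G''/G'|\le3/\operatorname{Im}z$. This bound and the Schwarz lemma in $\lambda$ give

$$|\log(F^\lambda)'(z)|\le C_0(j+1)|\lambda|\qquad(z\in Q_j), \tag{6.2}$$

with an absolute constant $C_0$. The function

$$v_j(\lambda)=\log\int_{Q_j}|(F^\lambda)'|^t$$

is continuous and subharmonic, because the logarithm of the integrand is harmonic in $\lambda$.

Fix $0<k_0<k<k_1<1$ with $2C_0k_0\le\frac12\log2$. Since $|Q_j|=2^{1-j}$, (6.2) gives

$$v_j(\lambda)\le C-\tfrac j2\log2\qquad(|\lambda|=k_0).$$

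For small $\varepsilon>0$, Lemma 5 with exponent $t+\varepsilon$, together with (6.2), gives

$$v_j(\lambda)\le C(k_1,\varepsilon)+\varepsilon C_0j\qquad(|\lambda|=k_1).$$

Put $\theta=\log(k_1/k)/\log(k_1/k_0)\in(0,1)$. The maximum principle on the annulus $k_0<|\lambda|<k_1$ yields

$$v_j(k)\le C'(k_1,\varepsilon)-j\big(\tfrac\theta2\log2-\varepsilon C_0\big).$$

Choose $\varepsilon$ so that the bracket is positive. Then $\int_Q|F'|^t=\sum_je^{v_j(k)}$ is bounded independently of $F$. ∎

We now verify (6.1). Translate so that $f(0)=0$, and extend $f$ to a quasiconformal homeomorphism of $\mathbb C$. Lift it by the relation $e^{iF(z)}=f(e^{iz})$. The lift $F$ is a quasiconformal homeomorphism of $\mathbb C$, conformal on $\mathbb H$. Since $|f(\zeta)/\zeta|$ is bounded above and below on $\mathbb D$, we have $|F'(z)|\asymp|f'(e^{iz})|$ on $\mathbb H$.

For $x\in\mathbb R$ and $0<h\le1$, apply Lemma 6 to the normalization of $z\mapsto F(x+hz)$. This gives

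$$\langle|F'|^t\rangle_{x+hQ}\le C\,|F'(x+ih)|^t\qquad\text{for }t=2-p\text{ and }t=2-p'.$$

Both exponents lie in $[2-b,2]$, and $(2-p)+(p-1)(2-p')=0$. So the product in (6.1) is bounded over the boxes $\{e^{iz}:z\in x+hQ\}$. In particular both weights are integrable on $\mathbb D$, which takes care of the large boxes. Thus $T_p$ is an isomorphism for $2<p\le b$.

### 6.2. Failure for $p>b$

**Lemma 7.** *If $p>b$, there is a quasiconformal homeomorphism $\Phi$ of $\mathbb C$, conformal on $\mathbb D$, with $\int_{\mathbb D}|\Phi'|^{2-p}=\infty$.*

*Proof.* Put $t=2-p$. Choose $s\in(b,p)$ and a univalent $f:\mathbb D\to\mathbb D$ with $f(0)=0$ and $\int_{\mathbb D}|f'|^{2-s}=\infty$.

For each $\sigma<1$, the mean of $|f'|^{2-s}$ on $|z|=e^{-2\delta}$ exceeds $\delta^{-\sigma}$ for arbitrarily small $\delta>0$. Otherwise the area integral would converge. Apply Hölder's inequality with exponent $(p-2)/(s-2)>1$, taking $\sigma$ close to $1$. We find $\varepsilon>0$ such that

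$$J:=\frac1{2\pi}\int_0^{2\pi}|f'(e^{-2\delta+i\vartheta})|^t\,d\vartheta\ge\delta^{-1-2\varepsilon} \tag{6.3}$$

for arbitrarily small $\delta$. We will fix one such $\delta$. Put $m=\lceil\delta^{-1-\varepsilon}\rceil$ and $\delta_j=\delta m^{-j}$. Below, $c$ and $C$ depend only on $f$ and $t$.

**Building blocks.** Set $\phi(z)=f(e^{-2\delta}z)$ for $|z|\le e^\delta$. The image of the boundary circle is an analytic Jordan curve in $\mathbb D$. So $\phi$ extends to a $K$-quasiconformal homeomorphism of $\mathbb C$ that is the identity for $|z|\ge e$. The constant $K$ may depend on $\delta$.

Let $\ell$ be a continuous logarithm of $\phi(z)/z$ on $\mathbb C$ with $|\operatorname{Im}\ell(0)|\le\pi$. On $\mathbb D$ we have $|f'(0)|/4\le|f(z)/z|\le1$. So $\log(f(z)/z)$ has bounded real part, and its derivative is $O(1/(1-|z|))$. Hence

$$-C\le\operatorname{Re}\ell\le0,\qquad|\ell|\le C\log(1/\delta)\qquad\text{on }\overline{\mathbb D}.$$

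For $j\ge0$ define

$$\phi_j(z)=z\exp\big(m^{-j}\ell(z^{m^j})\big),\qquad\text{so that}\qquad\phi_j(z)^{m^j}=\phi(z^{m^j}).$$

This lift of $\phi$ is a $K$-quasiconformal homeomorphism of $\mathbb C$. It is conformal for $|z|<e^{\delta_j}$, maps $\overline{\mathbb D}$ into $\mathbb D$, and is a rotation for $|z|\ge e^{m^{-j}}$. The bounds on $\ell$ give

$$|\phi_j(z)-z|\le Cm^{-j}\log(1/\delta)\quad(|z|\le1),\qquad|\phi_j'(z)|\le C|\phi'(z^{m^j})|\quad(|z|=1). \tag{6.4}$$

Since $t<0$, the mean of $|\phi_j'|^t$ over any arc of $\partial\mathbb D$ of length $2\pi m^{-j}$ is at least $cJ$.

**Composition.** Let $\Phi_j=\phi_0\circ\cdots\circ\phi_j$. We claim that $\Phi_j$ is $K$-quasiconformal and is conformal for $|z|<e^{\delta_j}$.

Assume this for $j$. The map $\phi_{j+1}$ preserves the disc $|z|\le e^{m^{-j-1}}$ and is a rotation outside it. On that disc $\Phi_j$ is conformal, because $1/m<\delta$. So at almost every point at most one factor of $\Phi_j\circ\phi_{j+1}$ has nontrivial dilatation. The claim follows by induction.

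Koebe's theorem now gives, with absolute constants,

$$|\Phi_j'(w)|\asymp|\Phi_j'(\zeta)|\qquad(|\zeta|=1,\ |w-\zeta|\le\delta_j/2). \tag{6.5}$$

We have $m^{-1}\log(1/\delta)=o(\delta)$. So for small $\delta$, (6.4) implies that for all $N>j\ge0$,

$$2\pi m^{-j-1}\le\frac{\delta_j}{10},\qquad|\phi_{j+1}\circ\cdots\circ\phi_N(z)-z|\le\frac{\delta_j}{10}\quad(|z|\le1). \tag{6.6}$$

Partition $\partial\mathbb D$ into arcs $I$ of length $2\pi m^{-j-1}$. For $z,\zeta\in I$, (6.5) and (6.6) give $|\Phi_j'(\phi_{j+1}(z))|\asymp|\Phi_j'(\zeta)|$. By the chain rule,

$$\int_I|\Phi_{j+1}'|^t\,|dz|\ge cJ\int_I|\Phi_j'|^t\,|dz|.$$

By (6.3), we can fix $\delta$ so small that also $cJ\ge2m$. Then

$$\int_{\partial\mathbb D}|\Phi_j'|^t\,|dz|\ge(2m)^j\qquad(j\ge0). \tag{6.7}$$

**The limit.** The maps $\Phi_N$ are $K$-quasiconformal, fix $0$, and are rotations for $|z|\ge e$. So a subsequence converges locally uniformly to a $K$-quasiconformal homeomorphism $\Phi$ that is conformal on $\mathbb D$.

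Let $z$ lie in the ring $\delta_j/10\le1-|z|\le\delta_j/5$, and write $\Phi_N=\Phi_j\circ\Psi$ for $N>j$. By (6.6) and Cauchy's estimate, $|\Psi'(z)|\le2$ and $\big|\Psi(z)-z/|z|\big|\le\delta_j/2$. Then (6.5) gives

$$|\Phi_N'(z)|\le C\,|\Phi_j'(z/|z|)|.$$

This inequality passes to the limit $\Phi$. Integrating over the ring and using (6.7),

$$\int_{\mathbb D}|\Phi'|^t\ge c\,\delta_j(2m)^j=c\,\delta\,2^j\qquad\text{for every }j.$$

So the integral is infinite. ∎

The Bergman projection of $\mathbb D$ sends $\chi_{\{|z|<1/2\}}$ to the constant $1/4$. The first function lies in $L^p(\mathbb D,|\Phi'|^{2-p})$, and by Lemma 7 the second does not. So the Bergman projection of the quasidisk $\Phi(\mathbb D)$ is not $L^p$-bounded.

Place a scaled copy of $\Phi(\mathbb D)$ in a coordinate disc of $R$, and add $n-1$ small discs so that all closures are disjoint. By Theorem A, neither $T_p$ nor $T_{p'}$ is an isomorphism for this configuration. This completes the proof of Theorem C. ∎
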